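\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ez}{\mathbb E}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Av}{\mathcal A}
\newcommand{\val}[1]{\langle #1\rangle}

\title{\bf A Gibbs--Bogoliubov inequality for each term\\
of the perturbation series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper is about the perturbation series of a partition function.
We show that, for a positive perturbation, each term of the series obeys a
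variational inequality of its own. The Gibbs--Bogoliubov inequality is the
case of order zero. Summing over all orders gives upper bounds for the
generating functional that improve the Gibbs--Bogoliubov bound and converge
to the exact value.

The same argument proves the lower bound in H\"agele's refinement of the
Bessis--Moussa--Villani conjecture, for any number of letters and in any
dimension. Both results come from one exact identity, a sum rule with a
nonnegative remainder.

Section \ref{s.mom} describes the results and their relation to earlier work.
Sections \ref{s.weyl}--\ref{s.count} prepare the sum rule, which is proved in
Section \ref{s.sum}. Sections \ref{s.words} and \ref{s.gibbs} apply it to
words in two positive quantities and to Gibbs states.

\section{Kubo moments and averages of words}\label{s.mom}

Throughout, $\Ez$ is a von Neumann algebra with a faithful, normal, finite
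trace $\tr$, and its elements are called {\bf quantities}. The reader may
think of $\Ez=\Cz^{d\times d}$. We write $A>0$ if $A$ is positive and
invertible, and $\tr X^m$ for $\tr(X^m)$. Unbounded Hamiltonians are admitted
in Section \ref{s.gibbs}.

A Hermitian quantity $f$ has the partition function $Z_f=\tr e^{-f}$, the
Gibbs state $\val g_f=Z_f^{-1}\tr e^{-f}g$, and the generating functional
$W(f)=-\log Z_f$. {\sc Neumaier \& Westra} \cite[Section 8.3]{NW} base their
derivation of thermodynamics on a theorem about $W$. It contains the
{\bf Gibbs--Bogoliubov inequality}
\begin{equation}\label{e.GB}
W(f+g)\le W(f)+\val g_f
\end{equation}
(for von Neumann algebras, see {\sc Araki} \cite{Ara73}), and the expansion of
$W(f+\tau g)$ to second order, where the Kubo product $\val{g;g}_f$ appears.
We are interested in all orders.

\begin{dfn}
For Hermitian $f,g$, the (unnormalized) {\bf Kubo moments} $Z_m(f,g)$ are the
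coefficients in
\begin{equation}\label{e.series}
\tr e^{-f+\tau g}=\sum_{m\ge0}\frac{\tau^m}{m!}Z_m(f,g).
\end{equation}
The {\bf word average} $\Av_{n,m}(A,B)$ is the mean of the traces of the
$\binom{n+m}{m}$ words with $n$ letters $A$ and $m$ letters $B$.
\end{dfn}

Thus $Z_0=Z_f$, $Z_1=Z_f\val g_f$ and $Z_2=Z_f\val{g;g}_f$. For $m\ge1$, the
Dyson expansion gives
\begin{equation}\label{e.dyson}
Z_m(f,g)=\int ds\,\tr\big(e^{-s_1f}g\,e^{-s_2f}g\cdots e^{-s_mf}g\big),
\end{equation}
where $ds$ is the uniform probability measure on the simplex $s_j\ge0$,
$\sum s_j=1$. For $m\ge3$, the integrand need not be real, even when $g>0$.

{\bf Earlier work.}
{\sc Bessis} et al.\ \cite{BMV} conjectured that, for matrices,
\eqref{e.series} is the Laplace transform of a positive measure.
{\sc Lieb \& Seiringer} \cite{LS} showed that this is equivalent to
$\Av_{n,m}(A,B)\ge0$ for $A,B\ge0$. The conjecture was proved by {\sc Stahl}
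\cite{Sta}, then in a more general form by {\sc Hein\"avaara} \cite{Hei}, and
for finite von Neumann algebras by {\sc P\u aunescu} et al.\ \cite{PRT}.

H\"agele \cite{OQP} proposed the quantitative refinement
\begin{equation}\label{e.refined}
\tr e^{n\log A+m\log B}\le\Av_{n,m}(A,B)\le\tr A^nB^m\qquad(A,B>0).
\end{equation}
The upper bound was disproved by {\sc Cha \& Lee} \cite{CL}. {\sc Dinh}
\cite{Din} then suggested the lower bound
\begin{equation}\label{e.pinch}
\Av_{n,m}(A,B)\ge\tr A^nE_A(B)^m,
\end{equation}
where $E_A$ is the trace preserving conditional expectation onto the
quantities commuting with $A$. This was proved in \cite{DLV} for matrices and
in \cite{DHL} for finite von Neumann algebras.

The lower bound in \eqref{e.refined} has remained open. {\sc H\"agele}
\cite{Hag} recently approached it through the stronger inequality
\begin{equation}\label{e.even}
\Av_{n,m}(A,B)\ge\tr(A^{n/m}B)^m.
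\end{equation}
He proved \eqref{e.even} for $d\times d$ matrices when $m\le2$, when $d\le2$,
and, with computer assistance, when $d=m=3$ and $n\in\{3,4\}$. He lists
$n=m=3$, $d\ge4$ as open.

{\bf Results.}
Theorem \ref{t.words} proves \eqref{e.even} for all $n,m\ge1$ and all $\Ez$.
This gives the lower bound in \eqref{e.refined}, and it also strengthens
\eqref{e.pinch}. Theorem \ref{t.gibbs} proves that for $g>0$ and $m\ge1$,
\[
Z_m(f,g)\ge\tr(e^{-f/m}g)^m\ge\tr e^{-f+m\log g}.
\]
In words, the average \eqref{e.dyson} over the simplex is at least the value
of the integrand at the center of the simplex.

\section{The tracial Weyl calculus}\label{s.weyl}

Kubo moments and word averages are values of the same linear functional,
namely the trace of the Weyl calculus (cf.\ {\sc Anderson} \cite{And}).

For Hermitian $A$, let $I_A$ be the smallest interval containing the spectrum
of $A$. For Hermitian $A,B$, put $Q=I_A\times I_B$. Since
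$\|e^T\|\le\|e^{\re T}\|$, we have
\[
|\tr e^{i(xA+yB)}|\le(\tr1)\max_{(a,b)\in Q}|e^{i(xa+yb)}|
\qquad(x,y\in\Cz).
\]
The Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor} therefore
justifies the following definition.

\begin{dfn}
The {\bf tracial Weyl calculus} of the Hermitian quantities $A,B$ is the unique
distribution $\omega=\omega_{A,B}$ in the real variables $a,b$ that is
supported in $Q$ and satisfies
\begin{equation}\label{e.omega}
\omega(e^{xa+yb})=\tr e^{xA+yB}\qquad(x,y\in\Cz).
\end{equation}
\end{dfn}

Thus $\omega(F)$ is defined whenever $F$ is smooth near $Q$. For some $k$, it
is continuous in the $C^k$ norm on any closed rectangle with $Q$ in its
interior. Polynomials are dense in this norm; an extension of a formula on
these grounds is referred to as {\bf approximation}. By uniqueness, an affine
change of $A$ or $B$ amounts to the same change of $a$ or $b$.

If $A$ and $B$ commute, $\omega$ is their joint spectral measure. In general
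it is not a positive measure.

\begin{prop}\label{p.weyl}
Let $x,y$ be real, and let $\phi$ be smooth near the relevant interval.

(i) We have $\omega(\phi(xa+yb))=\tr\phi(xA+yB)$ and
$\omega(a^nb^m)=\Av_{n,m}(A,B)$.

(ii) We have $\omega(a\phi(b))=\tr A\phi(B)$ and
\begin{equation}\label{e.second}
\omega(a^2\phi(b))=\int d\eta(b,b')\int_0^1du\,\phi(ub+(1-u)b'),
\end{equation}
where $\eta$ is the positive measure on $I_B\times I_B$ with
$\int d\eta\,\phi(b)\psi(b')=\tr A\phi(B)A\psi(B)$.

(iii) If $B>0$ and $\phi\in C^\infty(\Rz)$ then
\[
\omega\Big(\phi\Big(\frac{xa+y}{b}\Big)\Big)
=\tr\phi\big(B^{-1/2}(xA+y)B^{-1/2}\big).
\]
(iv) If $A_k\to A$ in norm and $I_{A_k}\subseteq I_A$ then
$\omega_{A_k,B}(F)\to\omega_{A,B}(F)$.
\end{prop}

\begin{proof}
(i) Expanding \eqref{e.omega} gives $\omega((xa+yb)^k)=\tr(xA+yB)^k$. The
first formula follows by approximation, and the second by comparing the
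coefficients of $x^ny^m$.

(ii) Left and right multiplication by $B$ are commuting Hermitian operators on
$L^2(\Ez,\tr)$, and $\eta$ is their joint spectral measure in the vector $A$.
The first two derivatives of \eqref{e.omega} with respect to $x$ at $x=0$ are
$\tr Ae^{yB}$ and $\int_0^1du\,\tr Ae^{uyB}Ae^{(1-u)yB}$. This gives the
assertions for $\phi(b)=e^{yb}$, hence for polynomials, hence in general.

(iii) Put $X=xA+y$, $Y=B^{-1/2}XB^{-1/2}$ and $u=(xa+y)/b$. By (i), for small
real $t$,
\[
\omega\big(\log(b+t(xa+y))\big)=\tr\log(B+tX).
\]
Differentiation gives
$\omega(u(1+tu)^{-1})=\tr X(B+tX)^{-1}=\tr Y(1+tY)^{-1}$. Hence
$\omega(u^k)=\tr Y^k$ for all $k\ge0$, and approximation completes the
argument.

(iv) We may assume $F\in C_c^\infty(\Rz^2)$. Then $\omega_{A_k,B}(F)$ is the
integral of $\tr e^{i(xA_k+yB)}$ against the Fourier transform of $F$, and
dominated convergence applies.
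\end{proof}

\section{Positivity}\label{s.pos}

Although $\omega$ is not positive, it is nonnegative on suitable convex
functions. The content of this section is not new in substance.
Proposition \ref{p.herglotz} is due to {\sc Dinh} et al.\ \cite{DLV} for
matrices and to {\sc P\u aunescu} et al.\ \cite[Section 3]{PRT} in general, and
Proposition \ref{p.pos} is a form of the positivity found in
\cite{Hei,DLV,DHL}. We include proofs of exactly what is needed.

We use the fact that
\begin{equation}\label{e.hull}
\tr T/\tr1\ \text{ lies in the convex hull of the spectrum of }T
\qquad(T\in\Ez).
\end{equation}
Indeed, suppose that the spectral radius of $T$ is less than 1. Following
{\sc Rota} \cite{Rot}, put $S=(\sum_{k\ge0}T^{*k}T^k)^{1/2}>0$. Then
$T^*S^2T\le S^2$, so that $\|STS^{-1}\|\le1$ and $|\tr T|\le\tr1$. After
shifting and scaling, this shows that $\tr T/\tr1$ lies in every disk
containing the spectrum, which is \eqref{e.hull}.

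\begin{prop}\label{p.herglotz}
Let $X,B$ be Hermitian and $X$ invertible. There is a finite positive measure
$\mu$ on $I_B$ such that, for all real $z>\max I_B$,
\begin{equation}\label{e.herglotz}
\int\frac{d\mu(b)}{z-b}=\tr\big((z-B)^{-1/2}X(z-B)^{-1/2}\big)_+,
\end{equation}
where the index $+$ denotes the positive part.
\end{prop}

\begin{proof}
For $z\in\Cz\setminus I_B$, the quantity $T(z)=X(z-B)^{-1}$ is invertible. If
$\lambda$ is in its spectrum then $X-\lambda(z-B)$ is not invertible, so 0 is
in the closure of its numerical range. Hence $\lambda(z-b)$ is real for some
$b\in I_B$. Thus the spectrum of $T(z)$ lies in $S_z\cup(-S_z)$, where
\[
S_z=\{t/(z-b)\mid t>0,\ b\in I_B\}.
\]
The segment $z-I_B$ misses 0. Hence $S_z$ lies in an open half plane with 0 on
its boundary, and the same half plane works for all nearby $z$. The Riesz
idempotent $P(z)$ for the part of the spectrum in $S_z$ is therefore
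holomorphic on $\Cz\setminus I_B$, and so is $\Lambda(z)=\tr T(z)P(z)$.

The spectrum of $T(z)P(z)$ lies in $S_z\cup\{0\}$ and is bounded by
$\|T(z)\|$. By \eqref{e.hull}, $\Lambda$ is real on $\Rz\setminus I_B$, and
\[
\im\Lambda(z)\le0,\qquad|\Lambda(z)|\le\|X\|\tr1/\im z\qquad(\im z>0).
\]
The Herglotz representation gives $\Lambda(z)=\int d\mu(b)/(z-b)$ with a finite
positive measure $\mu$, and Stieltjes inversion shows that $\mu$ is supported
in $I_B$. For real $z>\max I_B$, we have $S_z=(0,\infty)$, and $T(z)$ is
similar to $(z-B)^{-1/2}X(z-B)^{-1/2}$. This gives \eqref{e.herglotz}.
\end{proof}

\begin{prop}\label{p.pos}
Let $F$ be real and smooth on $\Rz\times U$, where $U$ is an open interval
containing $I_B$. Suppose that $F$ is convex in $a$ and vanishes for all $a$
below some number $a_0$. Then $\omega_{A,B}(F)\ge0$.
\end{prop}

\begin{proof}
By Proposition \ref{p.weyl}(iv), we may assume that $A$ has finite spectrum.
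For $s$ outside this spectrum, let $\mu_s$ be the measure of Proposition
\ref{p.herglotz} for $X=A-s$. Its mass is $\tr(A-s)_+$; in particular,
$\mu_s=0$ for $s>\max I_A$. By \eqref{e.herglotz}, its moments are iterated
limits of continuous functions of $s$, hence measurable in $s$.

Fix $z>\max I_B$ and $\phi\in C_c^\infty(\Rz)$. Let $\psi_\varepsilon$ be the
convolution of the function $u_+$ with a smooth, compactly supported
approximate identity $\delta_\varepsilon$. Then
$\psi_\varepsilon''=\delta_\varepsilon$, and $\psi_\varepsilon(u)\to u_+$
uniformly as $\varepsilon\to0$. Proposition \ref{p.weyl}(iii) for the pair
$A$, $z-B$ gives
\[
\omega\Big(\psi_\varepsilon\Big(\frac{a-s}{z-b}\Big)\Big)
=\tr\psi_\varepsilon\big((z-B)^{-1/2}(A-s)(z-B)^{-1/2}\big).
\]
We multiply by $\phi''(s)$ and integrate over $s$. Two integrations by parts
show that
\[
\int ds\,\phi''(s)\psi_\varepsilon\Big(\frac{a-s}{z-b}\Big)
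=\frac1{z-b}\int du\,\delta_\varepsilon(u)\,\phi(a-(z-b)u),
\]
which tends to $\phi(a)/(z-b)$ with all derivatives, uniformly near $Q$. Hence
\[
\omega\Big(\frac{\phi(a)}{z-b}\Big)
=\int ds\,\phi''(s)\int\frac{d\mu_s(b)}{z-b}.
\]
Expansion in powers of $1/z$ now gives
\begin{equation}\label{e.slices}
\omega(G)=\int ds\int d\mu_s(b)\,\partial_a^2G(s,b)
\end{equation}
for $G=\phi(a)b^k$, and by linearity for $G=\chi(a)p(a,b)$, where
$\chi\in C_c^\infty(\Rz)$ and $p$ is a polynomial. By approximation,
\eqref{e.slices} holds for $G=\chi(a)F$. We choose $\chi=1$ near an interval
containing $a_0$ and $I_A$. Then $\omega(G)=\omega(F)$, and
$\partial_a^2G=\partial_a^2F\ge0$ for $a\le\max I_A$. The assertion follows.
\end{proof}

\section{Counting eigenvalues}\label{s.count}

In this section, $A,B>0$ and $r>0$. We study the entire function
\[
M(p):=\omega(a^pb^{rp}).
\]
Our interest is in positive $p$, where $M(p)$ is a word average if $p$ and
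$rp$ are integers. For negative $p$, however, $M(p)$ can be obtained by
counting eigenvalues of $A+tB$, and such counts are monotone in $A$.

To see this, we need the classical fact that binomial coefficients are moments
of a positive measure (cf.\ {\sc M{\l}otkowski \& Penson} \cite{MP}). With
$\theta=1/(1+r)$, we define the bounded function
\[
\kappa(\alpha):=\frac{(\sin\alpha)^{1+r}}
{\sin(\theta\alpha)\,(\sin((1-\theta)\alpha))^r}>0\qquad(0<\alpha<\pi).
\]

\begin{prop}\label{p.binom}
For $q>0$,
\begin{equation}\label{e.binom}
\frac1\pi\int_0^\pi d\alpha\,\kappa(\alpha)^q
=\frac{\Gamma((1+r)q+1)}{\Gamma(q+1)\Gamma(rq+1)}.
\end{equation}
\end{prop}

\begin{proof}
By Cauchy's beta integral \cite[5.12.5]{DLMF}, the right hand side equals
\[
\frac1{2\pi i}\int\frac{dt}t\,(1+t)^{(1+r)q}\,t^{-q},
\]
taken with principal branches along $t=e^{i\alpha}$, $|\alpha|\le\pi$. Keeping
the end points fixed, we deform the path within the cut plane to
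\[
t=\rho(\alpha)e^{i\alpha},\qquad
\rho(\alpha)=\frac{\sin(\theta\alpha)}{\sin((1-\theta)\alpha)}.
\]
The function $\rho$ is smooth, positive and even, with $\rho(\pm\pi)=1$. On the
new path, $1+t=e^{i\theta\alpha}\sin\alpha/\sin((1-\theta)\alpha)$, so that
$(1+t)^{(1+r)q}t^{-q}=\kappa(|\alpha|)^q$. Moreover,
$dt/(it)=(1-i\rho'/\rho)\,d\alpha$, and the odd term $\rho'/\rho$ does not
contribute.
\end{proof}

For Hermitian $X$, let $n(X;\lambda)$ be the trace of the spectral projection
of $X$ for $(-\infty,\lambda]$. For matrices, this is the number of
eigenvalues not exceeding $\lambda$.

\begin{dfn}
The {\bf counting function} of $A$ (for given $B$ and $r$) and its integral are
\[
N_A(x):=\frac{1-\theta}\pi\int_0^\pi d\alpha\int_0^\infty\frac{dt}t\;
n\big(A+tB;\,(\kappa(\alpha)\,x\,t^r)^\theta\big),\qquad
J_A(c):=\int_0^cdx\,N_A(x).
\]
\end{dfn}

For each $x>0$, only a compact set of $t\in(0,\infty)$ contributes. Thus $N_A$
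is finite and nondecreasing, and $J_A$ is continuous and nonnegative.

We also need, for $c,y>0$, the convex function
\[
j_c(y):=y-c-c\log(y/c)\ge0
\]
and its two halves $j_c^-(y):=j_c(\min(y,c))$ and $j_c^+(y):=j_c(\max(y,c))$,
whose sum is $j_c(y)$. Since $j_c^-(y)=\int_0^cdx\,(\log(x/y))_+$, we have
\begin{equation}\label{e.scalar}
\int_0^\infty dc\,c^{-q-2}j_c^-(y)=\frac{y^{-q}}{q^2(q+1)}\qquad(\re q>0).
\end{equation}
The next result says that $J_A(c)$ is the value of $\omega$ on $j_c^-(ab^r)$,
in a smoothed sense, and that this value is monotone in $A$.

\begin{prop}\label{p.count}~

(i) If $0<A'\le A$ then $J_A\le J_{A'}$.

(ii) For $\re q>0$,
\begin{equation}\label{e.mellin}
\int_0^\infty dc\,c^{-q-2}J_A(c)=\frac{M(-q)}{q^2(q+1)}.
\end{equation}
(iii) For $\chi\in C_c^\infty(0,\infty)$, the functions
$\Phi^\pm(y):=\int dc\,\chi(c)j_c^\pm(y)$ are smooth on $(0,\infty)$, and
\begin{equation}\label{e.minus}
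\omega(\Phi^-(ab^r))=\int dc\,\chi(c)J_A(c).
\end{equation}
\end{prop}

\begin{proof}
(i) If $X'\le X$, the spectral subspace of $X$ for $(-\infty,\lambda]$ meets
that of $X'$ for $(\lambda,\infty)$ only in 0. Hence
$n(X;\lambda)\le n(X';\lambda)$. Apply this to $X=A+tB$ and $X'=A'+tB$.

(ii) Let $q>0$ and $L(t)=t^{-r}(A+tB)^{1+r}$. Euler's beta integral
\[
\int_0^\infty\frac{dt}t\,t^{rq}(a+tb)^{-(1+r)q}
=\frac{\Gamma(q)\Gamma(rq)}{\Gamma((1+r)q)}\,a^{-q}b^{-rq}
\]
converges with all derivatives, uniformly near $Q$. Applying $\omega$ and using
Proposition \ref{p.weyl}(i), we find
\begin{equation}\label{e.beta}
\int_0^\infty\frac{dt}t\tr L(t)^{-q}
=\frac{\Gamma(q)\Gamma(rq)}{\Gamma((1+r)q)}\,M(-q).
\end{equation}
The integrand in the definition of $N_A$ is $n(L(t);\kappa x)$, and
\[
\int_0^\infty dx\,x^{-q-1}n(L(t);\kappa x)=q^{-1}\kappa^q\tr L(t)^{-q}.
\]
By Tonelli's theorem, \eqref{e.binom} and \eqref{e.beta},
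\[
\int_0^\infty dx\,x^{-q-1}N_A(x)
=\frac{1-\theta}q\cdot\frac{(1+r)q}{q\cdot rq}\,M(-q)=\frac{M(-q)}{q^2}.
\]
Another use of Tonelli's theorem gives \eqref{e.mellin} for $q>0$. Both sides
are holomorphic for $\re q>0$.

(iii) Fourier inversion in the variable $\log c$ gives
$\chi(c)=\int dv\,\widetilde\chi(v)c^{-q-2}$, where $q=1+iv$ and
$\widetilde\chi$ is a Schwartz function. By \eqref{e.scalar},
\[
\Phi^-(y)=\int dv\,\widetilde\chi(v)\frac{y^{-q}}{q^2(q+1)},
\]
with locally uniform convergence of all derivatives. Hence $\Phi^-$ is smooth,
and
\[
\omega(\Phi^-(ab^r))=\int dv\,\widetilde\chi(v)\frac{M(-q)}{q^2(q+1)}.
\]
By (ii) and Fubini's theorem, this equals $\int dc\,\chi J_A$. Finally,
$\Phi^++\Phi^-$ is a linear combination of $1$, $y$ and $\log y$, so $\Phi^+$
is smooth, too.
\end{proof}

\section{The sum rule}\label{s.sum}

We now compare the function $ab^r$ with the quantity
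\[
K:=B^{r/2}AB^{r/2}.
\]
For the three functions $\phi(y)=1$, $y$, $\log y$, it turns out that
$\omega(\phi(ab^r))=\tr\phi(K)$. The following theorem, on which all later
results rest, describes the difference for any other $\phi$.

\begin{thm}[\bf Sum rule]\label{t.sum}
Let $A,B>0$, and let $r>0$ or $r<-1$.

(i) There is a continuous function $\Delta\ge0$ with compact support in
$(0,\infty)$ such that, for all $\phi\in C^\infty(0,\infty)$,
\begin{equation}\label{e.sum}
\omega(\phi(ab^r))=\tr\phi(K)+\int_0^\infty dc\,(c\phi'(c))''\Delta(c).
\end{equation}
(ii) $\Delta$ vanishes identically iff $A$ and $B$ commute.

(iii) For real $p$,
\begin{equation}\label{e.power}
\omega(a^pb^{rp})\ge\tr K^p\quad\text{if }p\ge1,\qquad
\omega(a^pb^{rp})\le\tr K^p\quad\text{if }p\le1.
\end{equation}
Equality holds iff $p\in\{0,1\}$ or $A$ and $B$ commute.
\end{thm}

\begin{proof}
We first prove (i) and (ii) for $r>0$. Let $y_-$ and $y_+$ be the minimum and
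maximum of $ab^r$ on $Q$. Then $y_-\le K\le y_+$.

(i) {\sc Step 1.} By Proposition \ref{p.weyl}(ii),
$\omega(ab^r)=\tr AB^r=\tr K$. By Proposition \ref{p.weyl}(i) and the
multiplicativity of the determinant ({\sc Fuglede \& Kadison} \cite{FK}),
\[
\omega(\log(ab^r))=\tr\log A+r\tr\log B=\tr\log K.
\]
Hence $\omega(j_c(ab^r))=\tr j_c(K)$ for all $c>0$. We multiply by
$\chi\in C_c^\infty(0,\infty)$, integrate, and subtract \eqref{e.minus}. This
gives
\begin{equation}\label{e.plus}
\int dc\,\chi(c)\big(\tr j_c(K)-J_A(c)\big)=\omega(\Phi^+(ab^r)).
\end{equation}
If $\chi\ge0$ then $\Phi^+$ is convex and vanishes near 0. Thus $\Phi^+(ab^r)$,
extended by zero to $a\le0$, satisfies the assumptions of Proposition
\ref{p.pos}, and \eqref{e.plus} is nonnegative. If $\chi$ is supported in
$(y_+,\infty)$ then $\Phi^+(ab^r)$ vanishes near $Q$, and \eqref{e.plus} is
zero. By continuity in $c$,
\begin{equation}\label{e.crude}
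J_A(c)\le\tr j_c(K)\quad\text{for all }c>0,
\quad\text{with equality for }c>y_+.
\end{equation}

{\sc Step 2.} We improve \eqref{e.crude} by applying it to a smaller quantity.
For fixed $c$, put
\[
A_c:=B^{-r/2}\min(K,c)\,B^{-r/2}.
\]
Then $0<A_c\le A$ and $B^{r/2}A_cB^{r/2}=\min(K,c)$. Proposition
\ref{p.count}(i) and \eqref{e.crude}, with $A_c$ in place of $A$, give
\[
J_A(c)\le J_{A_c}(c)\le\tr j_c(\min(K,c))=\tr j_c^-(K).
\]
Therefore the continuous function
\begin{equation}\label{e.Delta}
\Delta(c):=\tr j_c^-(K)-J_A(c)
\end{equation}
is nonnegative. For $c\le y_-$, we have $j_c^-(K)=0$, and $J_A\ge0$ forces
$\Delta(c)=0$. For $c>y_+$, we have $j_c^-(K)=j_c(K)$, and $\Delta(c)=0$ by
\eqref{e.crude}. So $\Delta$ is supported in $[y_-,y_+]$.

{\sc Step 3.} For $p=-q<0$, equations \eqref{e.scalar} and \eqref{e.mellin}
give
\begin{equation}\label{e.entire}
M(p)-\tr K^p=p^2(p-1)\int_0^\infty dc\,c^{p-2}\Delta(c).
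\end{equation}
By Step 2, both sides are entire functions of $p$. Hence \eqref{e.entire} holds
for all $p\in\Cz$. This is \eqref{e.sum} for $\phi(y)=y^p$. Thus \eqref{e.sum}
holds for polynomials, and by approximation for all smooth $\phi$.

(ii) We take $p=2$ in \eqref{e.entire}. Since $\tr K^2=\tr AB^rAB^r$, equation
\eqref{e.second} gives
\[
4\int dc\,\Delta(c)=\int d\eta(b,b')
\Big(\int_0^1du\,(ub+(1-u)b')^{2r}-(bb')^r\Big).
\]
The expression in parentheses vanishes for $b=b'$. It is positive otherwise,
by the inequality $ub+(1-u)b'\ge b^u(b')^{1-u}$ and Jensen's inequality. Hence
$\Delta=0$ iff $\eta$ is concentrated on the diagonal. This is the case iff
$\tr[A,B]^*[A,B]=\int d\eta\,(b-b')^2$ vanishes.

Now let $r<-1$, and put $A'=B^{-1/2}AB^{-1/2}$, $B'=B^{-1}$ and $r'=-1-r>0$. By
Proposition \ref{p.weyl}(i) and (iii),
\[
\omega_{A,B}(F(a/b,1/b))=\omega_{A',B'}(F)
\]
whenever $F$ is a power of a linear form. These span the polynomials, so by
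approximation the formula holds for all $F$ that are smooth on the open
positive quadrant. Moreover, $(a/b)(1/b)^{r'}=ab^r$ and
$(B')^{r'/2}A'(B')^{r'/2}=K$. Thus (i) and (ii) for $A',B',r'$ give (i) and
(ii) for $A,B,r$.

(iii) This follows from (i) and (ii), since $(c\phi')''=p^2(p-1)c^{p-2}$ for
$\phi(c)=c^p$.
\end{proof}

\begin{rems}
(i) Steps 1 and 2 are modelled on the proof of the sharp Lieb--Thirring
inequality with exponent $3/2$; see {\sc Lieb \& Thirring} \cite{LT} and, for
matrix potentials, {\sc Laptev \& Weidl} \cite{LW}. There, too, one drops a
term of known sign from a trace identity and uses monotonicity to discard part
of the potential. Here $A+tB$ takes the role of the Schr\"odinger operator and
$K$ that of the potential.

(ii) Obtaining all powers from a single truncated function, as in Step 3, is
an idea of {\sc Aizenman \& Lieb} \cite{AL}. {\sc Kumar \& Meka} \cite{KM}
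recently used it for upper bounds on $\tr(A+B)^k$.
\end{rems}

\section{Consequences for words}\label{s.words}

We need the Araki--Lieb--Thirring inequality ({\sc Araki} \cite{Ara90}; for
von Neumann algebras, {\sc Kosaki} \cite{Kos}). It states that
\[
\tr(Y^{1/2}XY^{1/2})^{kp}\le\tr(Y^{k/2}X^kY^{k/2})^p
\qquad(X,Y\ge0,\ k\ge1,\ p>0).
\]
Take $X=e^{G/k}$ and $Y=e^{H/k}$ with Hermitian $G,H$, and let $k\to\infty$.
The Lie product formula then gives
\begin{equation}\label{e.ALT}
\tr e^{m(G+H)}\le\tr(e^Ge^H)^m\qquad(m=1,2,\dots).
\end{equation}

\begin{thm}\label{t.words}
Let $n,m\ge1$ be integers.

(i) For $A,B\ge0$,
\begin{equation}\label{e.words}
\Av_{n,m}(A,B)\ge\tr(A^{n/m}B)^m\ge\tr A^nE_A(B)^m.
\end{equation}
If $A,B>0$ and $m\ge2$, the first inequality is strict unless $A$ and $B$
commute.

(ii) {\bf (Lower bound of the refined BMV conjecture)} For $A,B>0$,
\[
\Av_{n,m}(A,B)\ge\tr e^{n\log A+m\log B}.
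\]
If $n+m\ge3$, equality holds iff $A$ and $B$ commute.

(iii) For $A,B>0$ and real $\nu$ with $\nu>m$ or $\nu<0$,
\[
\frac1{\nu(\nu-1)\cdots(\nu-m+1)}\,
\frac{d^m}{dt^m}\tr(A+tB)^\nu\Big|_{t=0}\ge\tr(A^{\nu/m-1}B)^m.
\]
\end{thm}

\begin{proof}
(i) For $A,B>0$, we use Theorem \ref{t.sum}(iii) with the roles of $A$ and $B$
interchanged, and with $p=m$, $r=n/m$. Its left hand side is
$\omega(a^nb^m)=\Av_{n,m}(A,B)$. Its right hand side is
$\tr X^m=\tr(A^{n/m}B)^m$, where $X=A^{r/2}BA^{r/2}$. This gives the first
inequality and the condition for equality. The case $A,B\ge0$ follows by
continuity.

Conditional expectations are contractions in $L^m(\Ez,\tr)$, so that
$\tr X^m\ge\tr E_A(X)^m$. Since $E_A(X)=A^rE_A(B)$, and the two factors
commute, the second inequality follows.

(ii) Combine (i) with \eqref{e.ALT} for $G=\frac nm\log A$ and $H=\log B$. If
$n+m\ge3$, we may assume by symmetry that $m\ge2$, and the condition for
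equality follows from (i).

(iii) By Proposition \ref{p.weyl}(i), the left hand side is
$\omega(a^{\nu-m}b^m)$. We argue as in (i), with $r=\nu/m-1$.
\end{proof}

\begin{expl}
For $n=m$, the theorem says that the average over all words is at least the
trace of the alternating word $(AB)^n$. The 20 words with $n=m=3$ fall into
four cyclic classes, and we obtain
\[
\tr A^3B^3+2\re\tr A^2B^2AB\ge3\tr(AB)^3\qquad(A,B\ge0)
\]
in every dimension. This is the first of the cases left open in \cite{Hag}.
\end{expl}

\section{Consequences for Gibbs states}\label{s.gibbs}

We return to the partition function, and allow either of two settings:

(G1) $f$ and $g$ are Hermitian elements of $\Ez$.

(G2) $f$ is a self-adjoint operator on a Hilbert space such that $e^{-f}$ is
trace class, and $g$ is a bounded Hermitian operator.

In both settings, \eqref{e.GB}, \eqref{e.series} and \eqref{e.dyson} hold. By
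H\"older's inequality for traces (see, e.g., {\sc Fack \& Kosaki} \cite{FaK}),
the integrand of \eqref{e.dyson} is bounded by $Z_f\|g\|^m$. We denote its
value at the center of the simplex by
\[
T_m(f,g):=\tr(e^{-f/m}g)^m\quad(m\ge1),\qquad T_0(f,g):=Z_f.
\]

\begin{thm}\label{t.gibbs}
Assume (G1) or (G2).

(i) For $g\ge0$ and $m\ge0$,
\begin{equation}\label{e.moments}
Z_m(f,g)\ge T_m(f,g)\ge Z_f\val g_f^m.
\end{equation}
(ii) {\bf (Gibbs--Bogoliubov inequality of order $m$)} For $g>0$, $m\ge0$, and
every $h$ that differs from $f$ by a bounded Hermitian quantity,
\begin{equation}\label{e.GBm}
\begin{aligned}
-\log Z_m(f,g)\le-\log T_m(f,g)&\le W(f-m\log g)\\
&\le W(h)+\val{f-h}_h-m\val{\log g}_h.
\end{aligned}
\end{equation}
(iii) For Hermitian $g$ and $c>\|g\|$, the number
\[
W_c(f,g):=c-\log\sum_{m\ge0}\frac{T_m(f,c-g)}{m!}
\]
satisfies
\begin{equation}\label{e.better}
W(f+g)\le W_c(f,g)\le W(f)+\val g_f,
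\end{equation}
\begin{equation}\label{e.rate}
W_c(f,g)\le W(f+g)+\frac{\|g\|^2}{2(c-\|g\|)}.
\end{equation}
If $f$ and $g$ commute then $W_c(f,g)=W(f+g)$.
\end{thm}

\begin{proof}
We prove (i) and (ii) together. For $m=0$, they reduce to \eqref{e.GB}, so let
$m\ge1$. With $X=e^{-f/2m}ge^{-f/2m}\ge0$, H\"older's inequality gives
\[
Z_f\val g_f=\tr e^{-(1-1/m)f}X\le Z_f^{1-1/m}(\tr X^m)^{1/m}.
\]
Since $\tr X^m=T_m(f,g)$, this is the second inequality in \eqref{e.moments}.
The last inequality in \eqref{e.GBm} is an instance of \eqref{e.GB}. It
remains to show that, for $g>0$,
\begin{equation}\label{e.chain}
Z_m(f,g)\ge T_m(f,g)\ge\tr e^{-f+m\log g};
\end{equation}
the first of these extends to $g\ge0$ by continuity.

{\sc Case (G1).} For large $r$, the quantity $B=1-f/(mr)$ is positive and
invertible. Theorem \ref{t.sum}(iii) with $A=g$ and $p=m$ gives
\[
\omega_{g,f}\Big(a^m\Big(1-\frac b{mr}\Big)^{mr}\Big)\ge\tr(gB^r)^m.
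\]
Let $r\to\infty$. The function on the left tends to $a^me^{-b}$, locally
uniformly with all derivatives, and $\omega_{g,f}(a^me^{-b})=Z_m(f,g)$ by
\eqref{e.omega}. On the right, $B^r\to e^{-f/m}$ in norm. This proves the
first inequality in \eqref{e.chain}. The second is \eqref{e.ALT}.

{\sc Case (G2).} Let $P_k$ be the projector onto the span of the first $k$
vectors of an orthonormal eigenbasis of $f$. We denote compression to the
range of $P_k$ by an index $k$. For $0<s\le1$, the operators $P_ke^{-sf}$
converge to $e^{-sf}$ in the Schatten norm of order $1/s$. By H\"older's
inequality and dominated convergence in \eqref{e.dyson} and \eqref{e.series},
every bounded Hermitian $u$ satisfies
\[
Z_m(f_k,u_k)\to Z_m(f,u),\quad T_m(f_k,u_k)\to T_m(f,u),\quad
\tr e^{-f_k+u_k}\to\tr e^{-f+u}.
\]
Since the logarithm is operator concave, $\log(g_k)\ge(\log g)_k$. Case (G1)
and the monotonicity of the trace of the exponential therefore give
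\[
Z_m(f_k,g_k)\ge T_m(f_k,g_k)\ge\tr e^{-f_k+m(\log g)_k},
\]
and \eqref{e.chain} follows in the limit $k\to\infty$.

(iii) By \eqref{e.series},
\[
W(f+g)=c-\log\sum_{m\ge0}\frac{Z_m(f,c-g)}{m!}.
\]
Inserting \eqref{e.moments}, with $c-g$ in place of $g$, gives
\eqref{e.better}. If $f$ and $g$ commute then the integrand of \eqref{e.dyson}
is constant, so that $Z_m=T_m$ and $W_c(f,g)=W(f+g)$.

To prove \eqref{e.rate}, put $u=\log(1-g/c)$ and $h=f+g$. By \eqref{e.GBm},
\[
T_m(f,c-g)=c^mT_m(f,1-g/c)\ge c^m\exp\big(-W(h)+\val g_h+m\val u_h\big).
\]
The weights $e^{-c}c^m/m!$ form a probability distribution with mean $c$.
Hence Jensen's inequality gives $W_c(f,g)\le W(h)-\val{g+cu}_h$. Finally,
\[
\|g+cu\|\le\sum_{k\ge2}\frac{\|g\|^k}{kc^{k-1}}
\le\frac{\|g\|^2}{2(c-\|g\|)}.\qedhere
\]
\end{proof}

\begin{rems}
(i) Equality holds in \eqref{e.GB} only for constant $g$. In contrast, the
bound $W_c$ is exact for every classical (i.e., commutative) system, and it
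converges to $W(f+g)$ as $c\to\infty$ for every quantum system covered by (G1)
or (G2). The price is that $W_c$ involves correlation functions of the
reference state of all orders. Since all terms are nonnegative, truncating the
sum still gives an upper bound for $W(f+g)$.

(ii) For $m=0$, \eqref{e.GBm} is the inequality used in mean field theory. For
$m\ge1$, any tractable trial state $\val\cdot_h$ now gives a lower bound for
the $m$th term of the perturbation series as well.

(iii) The number $m$ of factors in $T_m$ is optimal. Indeed, by the
Araki--Lieb--Thirring inequality, the expression
$\tr(e^{-f/2k}g^{m/k}e^{-f/2k})^k$ is nonincreasing in $k>0$, and it equals
$T_m(f,g)$ for $k=m$. For $k<m$, it is not a lower bound for $Z_m(f,g)$. To
see this, take a two level system with $f=\operatorname{Diag}(0,E)$ and a
nondiagonal $g>0$. As $E\to\infty$, we have $Z_m(f,g)\to g_{11}^m$. The above
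expression tends to $((g^{m/k})_{11})^k$, which is larger by Jensen's
inequality.

(iv) Our proofs use the spectral theorem and the boundedness of $g$. We make
no claim for unbounded perturbations, or for general Euclidean $*$-algebras
in the sense of \cite{NW}.
\end{rems}

\end{document}
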